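# Chaos for all times in the dynamics of a stirred, trapped Bose–Einstein condensate in coordinate and energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional Gross–Pitaevskii equation with a trap, hard walls and a time-periodic laser has compact invariant sets of positive topological entropy. There is no dissipation and no truncation of modes, and the solutions are smooth and chaotic for all times. The result holds when the level spacing of the trap is large compared with the interaction, for all laser frequencies in an interval outside a set of small measure. In this regime every horseshoe of the two-mode approximation survives in the full equation, with an arbitrarily small loss of entropy. For a laser of weakly modulated intensity, the chaotic symbol sequence can be read from the interaction, zero-point and flow energies. For a generic laser profile it can also be read from the root-mean-square radius, whose oscillations are smaller by one order in the small parameter. The proof glues periodic solutions into ever longer ones, and discards those words and frequencies that would heat the remaining modes.

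## I. Introduction

Chaos in trapped Bose–Einstein condensates (BECs) has mostly been studied by simulation. Sakhel, Sakhel, Ghassib and Balaž [1] integrated the two-dimensional Gross–Pitaevskii equation (GPE) for a trapped, laser-stirred BEC in a hard-wall box. From Lyapunov exponents of finite time series they concluded that quantum effects or trap anharmonicity generate chaos in the energy components, and that this chaos need not appear in the radius of the cloud. Numerical evidence of wave chaos had been given earlier in Ref. [2].

Analytical results are available for simplified models, such as driven two-mode equations [3] and the kicked Gross–Pitaevskii map [4]. For the GPE itself, two-mode orbits are known to be shadowed for long but finite times [5]. The closest rigorous works on chaos in conservative wave equations are those of Giuliani, Guardia, Martin and Pasquali [6] and of Baldi, Giuliani, Guardia and Haus [7]. They construct horseshoes for truncations of the wave, beam, Hartree and Kirchhoff equations, and the full equations follow these for a finite time. As Ref. [6] explains, such a horseshoe has infinitely many elliptic directions and need not persist. Results for all times have mostly relied on added dissipation [8]. We know of no published proof of positive entropy for a trapped, conservative GPE.

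The goals of this work are (1) to prove that chaos in the stirred GPE can last forever, and (2) to prove that it appears in the observables of Ref. [1]. The obstacle is that a chaotic orbit drives all other modes with a broad spectrum, so it may slowly heat them. We avoid this by keeping only a subset of the symbol sequences, which still carries almost all of the entropy.

Several tools are borrowed. The Newton scheme with singular sites is due to Craig and Wayne [9] and Bourgain [10], and the separation of these sites into clusters is Bourgain's. Monotone variation of eigenvalues is used as in Berti and Bolle [11]. Building a subshift from nested families of words is classical [12]. What is added here is a way of gluing and selecting periodic solutions that lets the period grow without bound while their number stays exponential.

Section II describes the system and Sec. III states the results, which are proved in Sec. IV. Their range of validity is discussed in Sec. V, and Sec. VI concludes. Two appendices contain the functional estimates.

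## II. Method

### A. Gross–Pitaevskii equation and laser potential

In the box $(0,\pi)^2$ we consider

$$
i\partial_t\psi=\Gamma\left[-\nabla^2+U(x)+U(y)\right]\psi+W(x,y;\Omega t)\,\psi+G|\psi|^2\psi, \tag{1}
$$

with $\psi=0$ on the walls and $\int|\psi|^2=1$. The coupling $G$ may have either sign, and $\Gamma$ is large. For $U=0$, $\Gamma$ is the relative Planck constant of Ref. [1], and a trap can be included in $W$. For general $U$, division by $\Gamma$ shows that (1) describes a fixed trap with weak interactions and a weak, slow laser.

A function on the box is called *admissible* if its even $2\pi$-periodic extension has Fourier coefficients $O(e^{-s|j|^{1/2}})$ for some $s>0$. Admissible functions are dense in the continuous ones. They include harmonic traps, even power-law traps and Gaussian beams, once these are flattened in an arbitrarily thin layer at the walls.

We assume throughout that:

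- $U$ is real and admissible, with $U(\pi-x)=U(x)$.
- $W(x,y;\tau)$ is real, $2\pi$-periodic in $\tau$, and invariant under reflection through the center of the box.
- $W$ extends holomorphically to a strip around the real $\tau$ axis and is uniformly admissible there.

### B. Energy components and radial size

With $r$ the distance from the center, the observables are

$$
R_{rms}^2=\int r^2|\psi|^2,\qquad E_{int}=\frac G2\int|\psi|^4,
$$

$$
E_{zp}=\Gamma\int\big|\nabla|\psi|\big|^2,\qquad E_{flow}=\Gamma\int|\nabla\psi|^2-E_{zp}.
$$

### C. Mode expansion

Let $f_j$ and $\mu_j$, $j\ge1$, be the real normalized Dirichlet eigenfunctions and the eigenvalues of $-\partial_x^2+U$. Put $e_k=f_{k_1}(x)f_{k_2}(y)$. Equation (1) preserves the states that are odd under reflection through the center. These are spanned by the $e_k$ with $k_1+k_2$ odd, and we work in this sector.

Its lowest level is the doublet $e_x=e_{(2,1)}$, $e_y=e_{(1,2)}$. All other modes are called *high*. The numbers $a_k=\mu_{k_1}+\mu_{k_2}-\mu_1-\mu_2$ vanish on the doublet, are at least some $a_*>0$ on the high modes, and equal $k_1^2+k_2^2+O(1)$.

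We remove the global phase by writing

$$
\psi=e^{i\theta(t)}\Psi(z),\qquad \Psi(z)=\Big(1-\sum|z_k|^2\Big)^{1/2}e_x+\sum z_ke_k ,
$$

where the sums omit $k=(2,1)$. The $e_x$ component of (1) gives $\theta$ by a quadrature. As long as $\sum|z_k|^2<1$, Eq. (1) is then equivalent to

$$
i\dot z_k=\Gamma a_kz_k+\frac{\partial P}{\partial\bar z_k},\qquad P=\int\Big(W|\Psi|^2+\frac G2|\Psi|^4\Big). \tag{2}
$$

We call $\zeta=z_{(1,2)}$ the *low* mode. Setting the high modes to zero gives the two-mode equation

$$
i\dot\zeta=\partial H/\partial\bar\zeta,\qquad H(\zeta,\Omega t)=P\big|_{z=\zeta e_y}. \tag{3}
$$

It does not contain $\Gamma$.

### D. Horseshoes and entropy

We say that (3) has a *horseshoe* at $\Omega_*$ if the $m$th iterate of its period map, for some $m$, has a hyperbolic invariant set conjugate to the shift $S$ on $\{0,1\}^{\mathbb Z}$, with orbits staying in a disc $|\zeta|\le\text{const}<1$.

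A horseshoe persists for $\Omega$ near $\Omega_*$. Write its orbits as $\zeta_\omega(\tau)$, where $\tau=\Omega t$ and $\omega\in\{0,1\}^{\mathbb Z}$. The following standard properties [13,14] hold uniformly in $\omega$ and $\Omega$.

- **(H1)** $\zeta_\omega(\tau+2\pi m)=\zeta_{S\omega}(\tau)$, and $|\zeta_\omega(0)-\zeta_{\omega'}(0)|\ge c$ if $\omega_0\ne\omega_0'$.
- **(H2)** If $\omega_j=\omega'_j$ for $|j|\le q$, then $|\zeta_\omega-\zeta_{\omega'}|\le Ce^{-cq}$ for $|\tau|\le2\pi m+1$.
- **(H3)** The linearization of (3) along $\zeta_\omega$ has a Green's function bounded by $Ce^{-c|\tau-\tau'|}$.

Our measure of chaos is the topological entropy $h$ [13]. It is the exponential growth rate of the number of histories that can be distinguished at finite resolution. Below, $C$ and $c$ denote positive constants that do not depend on $\Gamma$, on the symbols, or on the step of any iteration.

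## III. Results and discussion

### A. Chaos for all times

**Theorem 1.** *Suppose that (3) has a horseshoe at $\Omega_*>0$. There is an interval $J$ around $\Omega_*$ with the following property. For every sufficiently large $\Gamma$ and all $\Omega\in J$ outside a set of measure at most $C\Gamma^{-1/5}$, there are a closed shift-invariant set $\Sigma\subset\{0,1\}^{\mathbb Z}$ with*

$$
h(\Sigma)\ge\ln2-C\Gamma^{-1/20}
$$

*and a set $\mathcal A$ of normalized states, compact in every Sobolev space, such that:*

1. *The solutions of (1) starting in $\mathcal A$ exist for all $t\in\mathbb R$. The evolution over the time $T=2\pi m/\Omega$ is a homeomorphism of $\mathcal A$.*
2. *A continuous map $\psi(0)\mapsto\omega$ takes $\mathcal A$ onto $\Sigma$ and turns this evolution into the shift.*
3. *For all $t\in\mathbb R$,* $\ \inf_\theta\big\|\psi(t)-e^{i\theta}\Psi\big(\zeta_\omega(\Omega t)e_y\big)\big\|_{L^2}\le C\Gamma^{-1/2}$.

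*In particular, the entropy of (1) on $\mathcal A$ is at least $h(\Sigma)/T>0$ per unit time.*

### B. Chaos in energy and coordinate space

Consider a laser of modulated intensity,

$$
W=(b+\varepsilon\cos\Omega t)\,Y(x,y). \tag{4}
$$

Here $Y$ is admissible and is even under $x\to\pi-x$ and $y\to\pi-y$ separately. Examples are a pair of Gaussian beams and a change of the trap anisotropy. Put

$$
\alpha=\int e_x^4,\qquad \beta=\int e_x^2e_y^2,\qquad \Delta=\int Y(e_y^2-e_x^2).
$$

**Theorem 2.** *Let $U$ be any trap as in Sec. II A. Let $G\ne0$, $b\Delta\neq0$ and*

$$
\alpha-3\beta<b\Delta/G<\alpha-\beta. \tag{5}
$$

*For every $\Omega_*>0$ outside a discrete set and every sufficiently small $\varepsilon\ne0$, Eq. (3) has a horseshoe, so Theorem 1 applies. The horseshoe can be chosen so that the following also hold for large $\Gamma$.*

1. *For each $O\in\{E_{int},E_{zp},E_{flow}\}$ there are a time $t_O$ and a threshold with this property. For every solution in $\mathcal A$ and every $j\in\mathbb Z$, the value $O(t_O+jT)$ lies on one side of the threshold if $\omega_j=0$ and on the other side if $\omega_j=1$. The margins are at least $c$, $c\Gamma$ and $c\Gamma$, respectively.*
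2. *$R_{rms}$ stays within $C/\Gamma$ of a constant. If $\int Yg\ne0$, where $g\not\equiv0$ is the function (13) determined by $U$, then statement 1 also holds for $R_{rms}$, with margin $c/\Gamma$.*

For any $G\neq0$ and $\Delta\ne0$, condition (5) is met by a suitable $b\neq0$. The conditions $\Delta\ne0$ and $\int Yg\ne0$ each exclude only a hyperplane of profiles $Y$.

Thus each of the four time series, recorded with one bit per sample, has entropy close to $\ln2$ per sample. Part 2 also shows how chaos can be prominent in energy space and nearly invisible in coordinate space, a contrast reported in Ref. [1]. In the present regime the radius is chaotic too, but only at relative order $1/\Gamma$.

### C. Effect of interactions and anharmonicity

For $G=0$ the evolution is an isometry of $L^2$. Every compact invariant set then has zero entropy, whatever the trap, the laser and $\Gamma$. Neither quantum effects nor anharmonicity can therefore produce chaos in this sense without interactions.

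For $G\ne0$, Theorem 2 needs no anharmonicity beyond that of the walls. The trap may be exactly harmonic outside thin wall layers. Some confinement or driving beyond a pure harmonic trap is needed for chaos in the radius: in an unstirred isotropic harmonic trap on the whole plane, $R_{rms}^2$ is known to be exactly sinusoidal [15].

## IV. Analysis of results

### A. Norms and basic estimates

Put $\vartheta=1/\Omega$. Treat $z$ and $\tilde z=\bar z$ as independent, and call $u=(u^+,u^-)=(z,\tilde z)$ *real* if $\tilde z=\bar z$. Equation (2) becomes

$$
F(u):=Du+\vartheta\Gamma Au+\vartheta X(u,\tau)=0, \tag{6}
$$

where $D=(-i\partial_\tau,\,i\partial_\tau)$, $A=\mathrm{diag}(a_k)$ and $X=(\partial P/\partial\tilde z,\,\partial P/\partial z)$. The derivative $F'(u)$ is Hermitian when $u$ and $\vartheta$ are real. Subscripts $l$ and $h$ denote low and high components.

With $|k|=|k_1|+|k_2|$, define

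$$
[f]_\sigma(\tau)=\sum_{j\ge0}\frac{(\sigma/2)^{2j}}{j!^2}\,|f^{(j)}(\tau)|,\qquad 
\|u\|_\sigma=\sup_\tau\max_\pm\sum_ke^{\sigma|k|^{1/2}}[u^\pm_k]_\sigma(\tau).
$$

We write $\|u\|^{loc}_\sigma$ when the supremum is restricted to $|\tau|\le1$. Leibniz's rule gives $[fg]_\sigma\le[f]_\sigma[g]_\sigma$. These norms are local in time, so they do not grow when solutions are joined end to end.

Consider functions of period $2\pi m\ell$. Group their frequencies $\nu$ by the nearest integer $n$, with ties rounded toward zero. A *site* $\xi=(n,k,\pm)$ labels a subspace of $L^2$ of dimension $O(\ell)$. Put

$$
\langle\xi\rangle=|n|^{1/2}+|k|^{1/2},\qquad d(\xi,\xi')=|n-n'|^{1/2}+|k-k'|^{1/2}.
$$

Let $\Pi$ project on the $O(N^6)$ sites with $\langle\xi\rangle\le N$, and let $\mathcal L=\Pi F'(u)\Pi$ act on the range of $\Pi$. The next two lemmas are proved in the appendices.

**Lemma 1.** *There is $\sigma_*\in(0,1]$ such that the following hold for each fixed $\varrho<1$, uniformly in $0\le\sigma\le\sigma_*$.*

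*(a) $X$ is holomorphic on the ball $\|u\|_\sigma\le\varrho$, with bounded first and second derivatives. The same is true in the local norm. On this ball, the matrix $[X'_{kk'}]_\sigma e^{\sigma|k-k'|^{1/2}}$ has bounded row and column sums.*

*(b) On this ball, the blocks of $X'$ satisfy* $\|X'_{\xi\xi'}\|\le C(1+|n-n'|)^{1/2}e^{-\sigma d(\xi,\xi')}$.

*(c) For $0<\delta\le\sigma$,* $\ \|(1-\Pi)f\|_{\sigma-\delta}\le C\ell\,\delta^{-C}e^{-\delta N/2}\|f\|_\sigma$.

*(d) Let $|v|_\sigma^2=\sum_\xi e^{2\sigma\langle\xi\rangle}\|v_\xi\|^2$. Then $|\Pi f|_\sigma\le C\ell^{1/2}N^4\|f\|_\sigma$ and $\|\Pi f\|_\sigma\le C\ell^{1/2}N^3|\Pi f|_\sigma$.*

**Lemma 2.** *Let $\|u\|_\sigma\le\varrho$, $0<2\delta<\sigma\le\sigma_*$, $|\vartheta|\le C$ and $\Gamma\,\mathrm{Re}\,\vartheta\ge1$. If $\|\mathcal L^{-1}\|_{L^2\to L^2}\le R$ with $R\ge3$, then*

$$
\|\mathcal L^{-1}\Pi f\|_{\sigma-2\delta}\le \ell N^7\exp\!\big[(\delta^{-1}\ln R)^C\big]\,\|f\|_{\sigma-2\delta}.
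$$

These lemmas are used through one Newton step. Suppose that $\|F(u)\|\le\eta$ and $\|\mathcal L^{-1}\Pi\|\le\Lambda$ in one of the norms $\|\cdot\|_\sigma$, that $u$ lies well inside the ball, and that $\Lambda\geq1$ and $\Lambda^2\eta$ is small. Then

$$
v\mapsto-\mathcal L^{-1}\Pi\big\{F(u)+\vartheta[X(u+v)-X(u)-X'(u)v]\big\} \tag{7}
$$

is a contraction of the ball $\|v\|\le2\Lambda\eta$ in the range of $\Pi$. Its fixed point satisfies $\Pi F(u+v)=0$. Since $\Pi$ commutes with $D$ and $A$,

$$
F(u+v)=(1-\Pi)\big\{F(u)+\vartheta[X(u+v)-X(u)]\big\}. \tag{8}
$$

The new residual is thus controlled by Lemma 1(c). If $u$ is holomorphic in $\vartheta$ and real for real $\vartheta$, then so is $v$, by uniqueness.

### B. Choice of the laser frequency

Let $u^0_\omega$ have low component $(\zeta_\omega,\bar\zeta_\omega)$ and no high component. By (H3) and the implicit function theorem for bounded solutions, $u^0_\omega$ extends holomorphically to a disc $|\vartheta-\vartheta_*|<3r_*$, where $\vartheta_*=1/\Omega_*$. The radius does not depend on $\omega$.

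Equation (3) is analytic, so these solutions are uniformly analytic in $\tau$. For small $r_*$ and $\sigma_0\le\sigma_*/6$ we therefore have $\|u^0_\omega\|_{6\sigma_0}\le\varrho_0<1$. Fix $\varrho=(1+\varrho_0)/2$. For a finite word $w$, let $u^0_w$ denote the orbit of its periodic repetition.

Let $w$ have length $\ell$, and let $u$ have period $2\pi m\ell$, with

$$
\|u-u_w^0\|_0\le2\Gamma^{-1/2},\qquad\|u\|_{\sigma_0/2}\le\varrho. \tag{9}
$$

We claim that, for large $\Gamma$ and $N$ and for all $\vartheta$ in the disc,

$$
\|\mathcal L_{ll}^{-1}\|_{L^2\to L^2}\le C. \tag{10}
$$

Without the projection $\Pi$, this follows from (H3) by a Neumann series, if $r_*$ is small. For $v$ low and in the range of $\Pi$, the projection changes the image by $\vartheta(1-\Pi)X'_{ll}v$. This has norm at most

$$
CN^{-2}\|\partial_\tau(X'_{ll}v)\|\le CN^{-2}\big(\|v\|+\|\mathcal L_{ll}v\|\big),
$$

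which is absorbed for large $N$.

**Lemma 3.** *On a real interval inside the disc, let $u(\vartheta)$ be real and analytic in $\vartheta$, satisfy (9), and have $\|\partial_\vartheta u\|_0\le r_*^{-1}+1$. For large $\Gamma$, $N$ and $R$, the set of $\vartheta$ where $\|\mathcal L^{-1}\|_{L^2\to L^2}>R$ has measure at most $C\ell N^6/R$.*

*Proof.* The matrix $\mathcal L$ is Hermitian and analytic in $\vartheta$, so its eigenvalues and eigenvectors can be chosen analytic. Let $v$ be a unit eigenvector with eigenvalue $\mu$. The low component of the eigenvalue equation and (10) give $\|v_l\|\le C(|\mu|+\|v_h\|)$. Hence there is $c_1>0$ such that $|\mu|\le c_1$ implies $\|v_h\|\ge c_1$.

By Lemma 1(a) at $\sigma=0$ and Cauchy's estimate, $\partial_\vartheta\mathcal L=\Gamma A+O(1)$. So whenever $|\mu|\le c_1$,

$$
\partial_\vartheta\mu=\langle v,(\partial_\vartheta\mathcal L)v\rangle\ge\Gamma a_*c_1^2-C\ge1 .
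$$

Each eigenvalue therefore crosses $[-1/R,1/R]$ at most once, on a set of length at most $2/R$. There are $O(\ell N^6)$ eigenvalues. ∎

### C. Selection of words

We use the scales

$$
\ell_0=\lfloor\Gamma^{1/10}\rfloor,\qquad \ell_{n+1}=\ell_n^2,\qquad N_n=\ell_n^{1/100},\qquad \eta_n=e^{-\sqrt{N_n}},
$$

$$
q_n=\lceil\ell_n^{1/10}\rceil,\qquad r_n=r_*\ell_n^{-20},\qquad \delta_n=1/\ln\ell_n,\qquad \sigma_{n+1}=\sigma_n-4\delta_{n+1}.
$$

In this subsection and the next two, $n$ numbers the steps. For large $\Gamma$, all $\sigma_n\ge\sigma_0/2$.

**Lemma 4.** *Let functions $u_w$ be indexed by words of length $\ell_n$. Suppose they are holomorphic in a $\vartheta$-disc of radius $8r_n$, with $\|u_w\|_\sigma\le1$. Let $\delta_n\le\delta\le\sigma\le\sigma_*$. For large $\Gamma$, the words split into at most $e^{\sqrt{\ell_n}}$ classes with two properties. Words of one class have the same first $q_n$ and last $q_n$ letters. They also satisfy $\|u_w-u_{w'}\|^{loc}_{\sigma-\delta}\le\eta_n$ on the concentric disc of radius $4r_n$.*

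*Proof.* Write $N=N_n$. Multiply $u_w$ by a fixed cutoff of Gevrey class $3/2$, equal to $1$ on $[-1,1]$ and supported in $(-\pi,\pi)$. Regard the product as $2\pi$-periodic. By Lemma 1(c), discarding the sites with $\langle\xi\rangle>N$ changes it by $o(\eta_n)$ in the norm $\|\cdot\|_{\sigma-\delta}$.

There remain $O(N^6)$ Fourier coefficients, each a bounded holomorphic function of $\vartheta$. Rescale the disc to the unit disc. Keep the first $\lceil4N\rceil$ Taylor coefficients of each function, and round them to a grid of mesh $e^{-2N}$. On the half disc this changes the norm by at most $CN^6e^{-N}=o(\eta_n)$.

The rounded data take at most $e^{CN^8}$ values, and the end letters take at most $4^{q_n}$ values. The product of these numbers is below $e^{\sqrt{\ell_n}}$. ∎

The number of classes is subexponential in the word length. Keeping only the largest class therefore costs almost no entropy.

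### D. Gluing of periodic solutions

At step $n$ we retain some real intervals $K$ of half-length $r_n$. Each carries a set $\mathcal W_n$ of words of length $\ell_n$. For each $w\in\mathcal W_n$ there is a function $u_w$ of period $2\pi m\ell_n$. It is holomorphic in the disc of radius $4r_n$ about the center of $K$, and real for real $\vartheta$.

With $\kappa_n=(2-2^{-n})\Gamma^{-1/2}$, we require on this disc:

- **(A)** $\|u_w\|_{\sigma_n}\le\varrho_0+\kappa_n$ and $\|\partial_\vartheta u_w\|_0\le r_*^{-1}+\kappa_n$. For $\vartheta\in K$, also $\|u_w-u^0_w\|_0\le\kappa_n$.
- **(B)** $\|F(u_w)\|_{\sigma_n}\le\eta_n$.
- **(C)** All words of $\mathcal W_n$ have the same first $q_n$ and last $q_n$ letters, and $\|u_w-u_{w'}\|^{loc}_{\sigma_n}\le\eta_n$.

#### 1. The first step

Take all $2^{\ell_0}$ words, with $N=N_0$ and $|\vartheta-\vartheta_*|<3r_*$. Put

$$
u=u_w^0-(\Gamma A)^{-1}X_h(u^0_w).
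$$

The term $\vartheta X_h(u_w^0)$ cancels in (6), so $\|F(u)\|_{5\sigma_0}\le C/\Gamma$.

All retained frequencies are $O(N_0^2)\ll\Gamma$, so $\|\mathcal L_{hh}^{-1}\|\le C/\Gamma$. Together with (10), this gives $\|\mathcal L^{-1}\|_{L^2\to L^2}\le C$. Lemma 2 with $\sigma=5\sigma_0$ and $\delta=\sigma_0$ then gives $\Lambda\le\ell_0^2\le\Gamma^{1/5}$ in the norm $\|\cdot\|_{3\sigma_0}$.

The Newton step (7) yields $u_w$ with $\|u_w-u_w^0\|_{3\sigma_0}\le C\Gamma^{-4/5}$. By (8), $\|F(u_w)\|_{2\sigma_0}\le\eta_0$. Cauchy's estimate gives $\|\partial_\vartheta u_w\|_0\le1/r_*$ for $|\vartheta-\vartheta_*|<2r_*$.

Divide $[\vartheta_*-r_*,\vartheta_*+r_*]$ into intervals of half-length $r_0$. On each, let $\mathcal W_0$ be the largest class of Lemma 4, with $\sigma=2\sigma_0$ and $\delta=\sigma_0$. Then (A)–(C) hold, and $\#\mathcal W_0\ge2^{\ell_0}e^{-\sqrt{\ell_0}}$.

#### 2. Gluing

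Take any periodic or bi-infinite concatenation $\omega$ of words from $\mathcal W_n$, and place the corresponding functions $u_w$ end to end. Near each junction, interpolate between the two neighbors $u'$ and $u''$ by

$$
u^\sharp=(1-\chi)u'+\chi u''.
$$

Here $\chi$ is a fixed step function of Gevrey class $3/2$, rising from $0$ to $1$ within unit distance of the junction. There,

$$
F(u^\sharp)=(1-\chi)F(u')+\chi F(u'')+[D,\chi](u''-u')+\vartheta\big\{X(u^\sharp)-(1-\chi)X(u')-\chi X(u'')\big\}.
$$

Properties (A)–(C), Lemma 1(a) and (H2) give

$$
\|F(u^\sharp)\|_{\sigma_n}\le C\eta_n,\qquad\|u^\sharp\|_{\sigma_n}\le\varrho_0+\kappa_n+C\eta_n,\qquad\|u^\sharp-u^0_\omega\|_0\le\kappa_n+Ce^{-cq_n}, \tag{11}
$$

the last for $\vartheta\in K$. The bound on $\partial_\vartheta u$ is preserved, because $u^\sharp$ is a convex combination. None of these bounds depends on the number of pieces.

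#### 3. Removal of resonances

Write $\ell=\ell_{n+1}$, $N=N_{n+1}$ and $\delta=\delta_{n+1}$. Form all concatenations of $\ell_n$ words of $\mathcal W_n$, and glue each one periodically. These new words have length $\ell$. Divide $K$ into subintervals $K'$ of half-length $r_{n+1}$.

Set $R=\ell^{13}$. Call a new word *bad* for $K'$ if its operator satisfies $\|\mathcal L^{-1}\|>R$ at every point of $K'$. We have $|K|=2r_*\ell^{-10}$. By Lemma 3, each word is therefore bad for a fraction at most $CN^6\ell^{-2}\le1/\ell$ of the subintervals.

Counting pairs of a word and a subinterval, we see that at most a fraction $2/\ell$ of the subintervals have more than half of their words bad. Discard these subintervals. On each of the others, discard the bad words.

Since $\Gamma\le2\ell^5$, we have $\|\partial_\vartheta\mathcal L\|\le C\Gamma N^4\le\ell^6$ on the complex disc of step $n$. A Neumann series about a good point of $K'$ now gives $\|\mathcal L^{-1}\|\le2R$ on the disc of radius $8r_{n+1}$ about the center of $K'$.

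#### 4. Correction and selection

Lemma 2 gives $\Lambda\le\exp[(\ln\ell)^C]$ in the norm $\|\cdot\|_{\sigma_n-2\delta}$. The residual in (11) is far smaller than $\Lambda^{-2}$, because $\eta_n=\exp(-\ell^{1/400})$. The Newton step therefore produces $u_w=u^\sharp+v$ with $\|v\|_{\sigma_n-2\delta}\le\eta_n^{1/2}$.

By (8) and Lemma 1(c), $\|F(u_w)\|_{\sigma_n-3\delta}\le\eta_{n+1}$, which gives (B). On the disc of radius $4r_{n+1}$, Cauchy's estimate gives $\|\partial_\vartheta v\|_0\le\eta_n^{1/2}/r_{n+1}$. For large $\Gamma$, these increments and those in (11) add up to less than $\kappa_{n+1}-\kappa_n$, which gives (A).

Finally, let $\mathcal W_{n+1}$ be the largest class of Lemma 4, applied with $\sigma=\sigma_n-3\delta$. This gives (C) and completes the induction, with

$$
\#\mathcal W_{n+1}\ge\tfrac12e^{-\sqrt{\ell_{n+1}}}\,(\#\mathcal W_n)^{\ell_n}. \tag{12}
$$

### E. Proof of Theorem 1

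The discarded values of $\vartheta$ have total measure at most $C\sum_{n\ge1}\ell_n^{-1}\le C\Gamma^{-1/5}$. Fix any other value in $[\vartheta_*-r_*,\vartheta_*+r_*]$ that is not an endpoint of a subinterval. It determines a sequence of sets $\mathcal W_n$.

Let $\Sigma_n$ consist of all shifts of bi-infinite concatenations of words of $\mathcal W_n$. These subshifts decrease, and we put $\Sigma=\bigcap_n\Sigma_n$. By (12),

$$
h(\Sigma_n)\ge\ell_n^{-1}\ln\#\mathcal W_n\ge\ln2-2\sum_{j\ge0}\ell_j^{-1/2}\ge\ln2-C\Gamma^{-1/20}.
$$

For each $j$, compactness shows that $\Sigma$ and $\Sigma_n$ contain the same words of length $j$ once $n$ is large. By subadditivity there are at least $e^{jh(\Sigma_n)}$ such words. Hence $h(\Sigma)$ obeys the same lower bound.

Let $\omega\in\Sigma$. For every $n$, gluing along $\omega$ gives a real function $u^\sharp$ on the whole line that satisfies (11). These functions are bounded in $\|\cdot\|_{\sigma_0/2}$, and their residuals tend to zero. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly in time, with all derivatives and in all Sobolev norms. The limit is an exact real solution $u$ of (6) with

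$$
\|u\|_{\sigma_0/2}\le\varrho,\qquad\|u-u^0_\omega\|_0\le2\Gamma^{-1/2}.
$$

Let $\mathcal S$ be the set of all real solutions that obey these two bounds for some $\omega\in\Sigma$. It is compact in the same topology, and invariant under translation by $\pm2\pi m$. By (H1), $u$ determines $\omega$ when $\Gamma$ is large. The map $u\mapsto\omega$ is onto $\Sigma$, and it is continuous because its graph is closed.

Bounded solutions of (1) are unique, by Gronwall's inequality in $L^2$. So $u$ is determined by its initial value $z(0)$, and it depends continuously on $z(0)$ by compactness. The set

$$
\mathcal A=\{e^{i\theta}\Psi(z(0)):\ \theta\in\mathbb R,\ u\in\mathcal S\}
$$

has properties 1–3. Entropy cannot increase on passing to a factor, which gives the last assertion. ∎

### F. Chaos in energy space

We now prove Theorem 2. Put $\zeta=\sqrt I\,e^{i\varphi}$ and $\gamma=\alpha-2\beta$. For the laser (4), parity gives, up to a term independent of $\zeta$,

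$$
H=H_0+\varepsilon\Delta I\cos\Omega t,\qquad H_0=b\Delta I+GI(1-I)(\beta\cos2\varphi-\gamma).
$$

Let $p=b\Delta/G$. Condition (5) reads $|p-\gamma|<\beta$, which says that $\zeta=0$ is a saddle of $H_0$. The rest of the level set $H_0=0$ is given by

$$
1-I=\frac{p}{\gamma-\beta\cos2\varphi}.
$$

Since $p\ne0$, it consists of two loops that stay away from $I=1$. On them $\partial_IH_0=GI(\gamma-\beta\cos2\varphi)\ne0$, so they are homoclinic orbits.

Along one loop, the Melnikov function is a nonzero multiple of

$$
\int\dot I(t)\cos(\Omega t+\tau_0)\,dt=\Omega\,\mathrm{Im}\big[e^{i\tau_0}\hat I(\Omega)\big],\qquad \hat I(\Omega)=\int I(t)e^{i\Omega t}dt .
$$

As $I(t)$ is positive and decays exponentially, $\hat I$ is analytic and $\hat I(0)>0$. Outside a discrete set of frequencies, the Melnikov function therefore has simple zeros in $\tau_0$.

We use two classical results [14,16]. First, a simple zero implies that, for small $\varepsilon\ne0$, there is a transverse homoclinic orbit uniformly close to a time translate of the loop. Second, consider two blocks of $m$ periods, one resting at the saddle (letter 0) and one following the central part of this homoclinic orbit (letter 1). For any prescribed accuracy and all large $m$, every concatenation of these blocks is shadowed to that accuracy by a unique orbit, and these orbits form a horseshoe.

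Suppose an observable, suitably rescaled, converges uniformly as $\Gamma\to\infty$ to a continuous function of $\zeta$ and $\tau$. Suppose also that, at $\varepsilon=0$, this function differs between the saddle and some point of the loop. We sample the observable when letter 1 passes that point. Choosing $\varepsilon$ small, then $m$ large, $J$ short and $\Gamma$ large, we obtain the required threshold. It remains to check these two suppositions.

By Theorem 1 and interpolation, $\psi$ approaches the two-mode state in $H^1$ up to a phase, uniformly in time. The quantities $E_{int}$, $E_{zp}/\Gamma$ and $E_{flow}/\Gamma$ are continuous on $H^1$. For two-mode states:

- $E_{int}$ equals $H_0-b\Delta I$ plus a constant. On the loop it differs from its saddle value by $-b\Delta I\ne0$.
- $E_{flow}$ vanishes at the saddle. It is positive when $\mathrm{Im}\,\zeta\ne0$, because the current is $\sqrt{1-I}\;\mathrm{Im}\,\zeta\,(e_x\nabla e_y-e_y\nabla e_x)\not\equiv0$. The loop contains such points.
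- $E_{zp}+E_{flow}$ is constant on the doublet, so $E_{zp}$ differs from its saddle value at the same points.

This proves part 1.

### G. Chaos in coordinate space

On the doublet, $R_{rms}^2$ has the constant value $R_0^2=\int r^2e_x^2$, so the next order is needed. The high modes tend to zero uniformly as $\Gamma\to\infty$ and have bounded second $\tau$-derivatives. Their first $\tau$-derivatives therefore tend to zero as well. The high part of (6) now gives

$$
\Gamma z_h=-A^{-1}P_h\big(W+G|\Psi|^2\big)\Psi+o(1),
$$

where $\Psi=\Psi(\zeta_\omega e_y)$ and $P_h$ projects on the high modes.

Let a prime denote the derivative at $s=0$ when $U(x)$ is replaced by $U(x)+s(x-\pi/2)^2$, with $\zeta$ held fixed. First-order perturbation theory gives $\Psi'=-A^{-1}P_h(r^2\Psi)$. Consequently,

$$
\Gamma(R_{rms}^2-R_0^2)=2\,\mathrm{Re}\int\overline{\Psi'}\,\big(W+G|\Psi|^2\big)\Psi+o(1)=H'(\zeta_\omega,\tau)+o(1).
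$$

This proves the bound $C/\Gamma$.

At $\varepsilon=0$, use $H_0=0$ to eliminate $\cos2\varphi$ on the loop. The result is

$$
H'(\zeta)-H'(0)=b\Big(\int Yg\Big)I+G\Big(\frac{\gamma\beta'}{\beta}-\gamma'\Big)I(1-I),
$$

where

$$
g=(e_y^2-e_x^2)'-\frac{\beta'}{\beta}\,(e_y^2-e_x^2). \tag{13}
$$

Along the loop $I$ ranges over an interval. The right-hand side therefore cannot vanish identically if $\int Yg\ne0$.

It remains to show that $g\not\equiv0$. Suppose that $g\equiv0$, and set $x=\pi/2$. There $f_2^2$ and $(f_2^2)'$ vanish by parity, while $f_1\ne0$. It follows that $(f_2^2)'(y)$ is a constant multiple of $f_2^2(y)$. The normalization forces the constant to be zero, so $f_2'=0$. Differentiating the eigenvalue equation with respect to $s$ then gives $(y-\pi/2)^2f_2=\mu_2'f_2$, which is impossible. This proves part 2. ∎

## V. Validity of the present approach

The theorems concern the full GPE (1), but their scope has limits.

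The laser is periodic, whereas in Ref. [1] it crosses the cloud once and leaves. Chaos for all times after the laser has left is not proved here.

The condensate is close to the first excited doublet and is exactly odd. The set $\mathcal A$ is special, and nothing is claimed about typical initial states or about the discarded frequencies. The threshold for $\Gamma$ has not been evaluated, and the results do not address validity of the GPE as a many-body approximation.

For $U=0$, large $\Gamma$ can be traded for a short laser wavelength. Let $\psi$ solve (1) with constant $M^2\Gamma$, where $M$ is an integer, and extend it oddly and periodically. Then $\psi(Mx,My,t)$ is normalized and solves (1) with constant $\Gamma$ and laser $W(Mx,My;\Omega t)$. Hence, for every $\Gamma>0$ and $G\ne0$, a box with a sufficiently fine modulated optical lattice has positive entropy at suitable frequencies. This includes the values $\Gamma=1$, $G=10$ of Ref. [1], though not its trap.

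## VI. Summary and conclusions

The two-dimensional GPE of a trapped, periodically stirred condensate has smooth solutions that are chaotic for all times. They form a compact invariant set carrying almost all the entropy of any given two-mode horseshoe. For this equation, the result replaces both numerical evidence and finite-time shadowing by a statement without a time limit. The conditions found are collected in the table.

| Conditions | Chaos in $E_{int}$, $E_{zp}$, $E_{flow}$ | Chaos in $R_{rms}$ |
|---|---|---|
| $G=0$; any trap, laser and $\Gamma$ | No | No |
| $G\ne0$; hypotheses of Theorem 2, large $\Gamma$, most $\Omega\in J$ | Yes, at leading order | Yes if $\int Yg\neq0$, at order $1/\Gamma$ |

## Appendix A: Proof of Lemma 1

**Localization of the modes.** Expand $f_j=\sum_i c_{ji}\sin ix$, with $i$ an integer index. Then

$$
(i^2-\mu_j)c_{ji}=-\sum_{i'}U_{ii'}c_{ji'},\qquad |U_{ii'}|\le Ce^{-s|i-i'|^{1/2}},\qquad|\mu_j-j^2|\le\|U\|_\infty .
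$$

When $|i-j|$ exceeds a fixed constant, $|i^2-\mu_j|$ is more than twice $\sup_i\sum_{i'}|U_{ii'}|e^{(s/2)|i-i'|^{1/2}}$. Take the supremum over $i$ of $|c_{ji}|\exp[(s/2)\min(|i-j|,L)^{1/2}]$. It is at most the larger of a constant and half of itself. Letting $L\to\infty$ gives $|c_{ji}|\le Ce^{-(s/2)|i-j|^{1/2}}$.

The inverse change of basis is a multiple of the transpose. So for small $\sigma_*$, the weighted norms of vectors, and the weighted row and column sums of matrices, are uniformly equivalent in the basis $e_k$ and in the sine basis.

**Proof of (a).** On the doubled torus, the weighted Fourier norm is an algebra norm at each $\tau$, because $|k|^{1/2}$ is subadditive. The laser $W$ has finite norm when $\sigma_*$ is small.

Since $[\sum z_k\tilde z_k]_\sigma\le\|u\|_\sigma^2<1$, the function $c_x=(1-\sum z_k\tilde z_k)^{1/2}$ and its inverse are given by convergent power series. Let $\tilde\Psi=c_xe_x+\sum\tilde z_ke_k$ and $\mathcal N=W\Psi+G\Psi^2\tilde\Psi$. Define $\tilde{\mathcal N}$ by exchanging $\Psi$ and $\tilde\Psi$. Then

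$$
X_k^+=\int e_k\,\mathcal N-\frac{z_k}{2c_x}\int e_x(\mathcal N+\tilde{\mathcal N}),
$$

and similarly for $X^-$. This proves holomorphy and boundedness on every ball of radius less than $1$. Cauchy's estimates bound the derivatives.

Differentiation shows that $X'$ is a finite sum of terms of three kinds:

- matrices of multiplication by $W+2G\Psi\tilde\Psi$, $G\Psi^2$ or $G\tilde\Psi^2$;
- scalar functions of $\tau$ times the identity;
- products $g_k(\tau)g^*_{k'}(\tau)$ of two vectors, each bounded in $\|\cdot\|_\sigma$.

Each kind has the stated row and column bounds. For the last kind, use $|k-k'|^{1/2}\le|k|^{1/2}+|k'|^{1/2}$.

**Proof of (b).** Consider the block of multiplication by a function $f(\tau)$ between the frequency groups $n$ and $n'$. On such blocks, commutation with $-i\partial_\tau$ acts as $n-n'$ plus an operator of norm at most $1$. The $j$-fold commutator is the block of $(-i)^jf^{(j)}$. For $|n-n'|\ge2$, the block therefore has norm at most $\|f^{(j)}\|_\infty(|n-n'|-1)^{-j}$ for every $j$.

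Stirling's formula gives

$$
\inf_j\,j!^2(2/y)^{2j}\le C(1+y)e^{-y}\qquad(y>0). \tag{A1}
$$

Taking $y=\sigma(|n-n'|-1)^{1/2}$ and using (a) proves (b). The case $|n-n'|\le1$ follows from $j=0$.

**Proof of (c) and (d).** Integration by parts and (A1) give

$$
|\hat f_k(\nu)|\le C(1+|\nu|)^{1/2}e^{-\sigma(|\nu|^{1/2}+|k|^{1/2})}\|f\|_\sigma .
$$

Also $[e^{i\nu\tau}]_\sigma\le e^{\sigma|\nu|^{1/2}}$. Each site contains $O(\ell)$ frequencies. Summing over the discarded sites proves (c). Summing over the $O(N^6)$ retained sites, with the Cauchy–Schwarz inequality, proves (d). ∎

## Appendix B: Proof of Lemma 2

**Elimination of the regular sites.** Write $\mathcal L=\mathcal D+Q$, where $\mathcal D$ is diagonal with entries $\pm\nu+\vartheta\Gamma a_k$. Define the *decay norm* of a block matrix as the largest row or column sum of $\|Q_{\xi\xi'}\|e^{(\sigma-\delta)d(\xi,\xi')}$. This norm is submultiplicative and dominates the $L^2$ operator norm. By Lemma 1(b), $Q$ has decay norm at most $B/2$, with $B=C\delta^{-C}$.

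Call a site *singular* ($s$) if $|\pm n+\Gamma a_k\,\mathrm{Re}\,\vartheta|\le B+1$, and *regular* ($r$) otherwise. A Neumann series shows that $\mathcal L_{rr}^{-1}$ has decay norm at most $2/B$. The Schur complement

$$
M=\mathcal L_{ss}-Q_{sr}\mathcal L_{rr}^{-1}Q_{rs}
$$

then differs from $\mathcal D_{ss}$ by a matrix of decay norm at most $B$. Since $M^{-1}=(\mathcal L^{-1})_{ss}$, we have $\|M^{-1}\|\le R$.

**Clusters.** Put $\rho=B+\delta^{-1}\ln(20BR)$. Join two singular sites if $d(\xi,\xi')\le\rho$, and call the connected components *clusters*. Use $a_k=\|k\|^2+O(1)$, where $\|k\|$ is the Euclidean norm, and $\Gamma\,\mathrm{Re}\,\vartheta\ge1$. Joined sites then satisfy

$$
\|k-k'\|\le\lambda,\qquad\big|\,\|k\|^2-\|k'\|^2\big|\le\lambda, \tag{B1}
$$

with a large integer $\lambda=\lceil C\rho^2\rceil$.

Following Bourgain [10], consider distinct lattice points $k^0,\dots,k^{2\lambda+2}$ whose consecutive pairs obey (B1). Suppose they are collinear, and let $s_j$ be their coordinates along the line, measured from its point nearest the origin. Then $|s_j-s_{j+1}|\ge1$ and $|s_j^2-s_{j+1}^2|\le\lambda$, so $|s_j+s_{j+1}|\le\lambda$. Together with $|s_j-s_{j+1}|\le\lambda$ this gives $|s_j|\le\lambda$, which leaves room for only $2\lambda+1$ points.

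So the points are not collinear, and two of the integer vectors $k^j-k^0$ are independent. They have length $O(\lambda^2)$, and (B1) gives $k^0\cdot(k^j-k^0)=O(\lambda^4)$. Cramer's rule yields $\|k^0\|\le C\lambda^6$.

The values of $k$ in a cluster therefore either all satisfy $\|k\|\le C\lambda^6$, or all lie within $C\lambda^2$ of one point. Each $k$ carries $O(\lambda)$ singular sites. A cluster thus has $O(\lambda^{13})$ sites, and its diameter in $|n-n'|+|k-k'|$ is at most $\lambda^{15}$. This bound does not depend on $\Gamma$, $\ell$ or $N$.

**Weighted inverse.** Define

$$
\Phi(\xi)=(\sigma-2\delta)\Big[\max(|n|,\lambda^{30})^{1/2}+\max(|k|,\lambda^{30})^{1/2}\Big].
$$

This weight has three properties:

- $|\Phi(\xi)-\Phi(\xi')|\le(\sigma-2\delta)\,d(\xi,\xi')$;
- $\Phi$ varies by at most $1$ on each cluster;
- $|\Phi(\xi)-(\sigma-2\delta)\langle\xi\rangle|\le2\lambda^{15}$.

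Split $M=M_0+M_1$, where $M_0$ contains the entries within clusters. Entries of $M_1$ have $d>\rho$, so

$$
\|M_1\|\le\frac1{20R},\qquad \|e^\Phi M_1e^{-\Phi}\|\le Be^{-\delta\rho}\le\frac1{20R}.
$$

The first bound gives $\|M_0^{-1}\|\le2R$. Since $M_0^{-1}$ is block diagonal over the clusters, $\|e^\Phi M_0^{-1}e^{-\Phi}\|\le6R$. The second bound then gives $\|e^\Phi M^{-1}e^{-\Phi}\|\le12R$.

The block inversion formula now yields $\|e^\Phi\mathcal L^{-1}e^{-\Phi}\|\le CR$. Hence $\mathcal L^{-1}$ has norm at most $CRe^{2\lambda^{15}}$ with respect to $|\cdot|_{\sigma-2\delta}$. Since $\lambda\le(\delta^{-1}\ln R)^C$, Lemma 1(d) completes the proof. ∎
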